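\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\cat{{\sf cat}}
\def\zcl{{\sf zcl}}
\def\TC{{\sf TC}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\und}{\underline}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Open Covers and $\TC$ of Polyhedral Products]{Open Covers, Polyhedral Products and the Mixed Estimate for Topological Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilar-Guzm\'an, Gonz\'alez and Oprea used strong axial maps to bound the topological complexity of a polyhedral product of real projective spaces in terms of the dimensions and the topological complexities of the factors. We give a short proof of their bound by counting how many sets of an open cover contain a given point. The proof uses no axial maps, immersions or geodesics, and it applies to arbitrary compact connected polyhedra. It also extends to higher topological complexity, where it recovers the formula for right-angled Artin groups.
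\end{abstract}

\maketitle

\section{Main results}\label{sec:main}
Let $K$ be a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$, and let $\und X=\{(X_i,*)\}_{i=1}^m$ be a family of based spaces. Their polyhedral product is
$$
\und X^K=\bigcup_{\sigma\in K}X^\sigma,\qquad
X^\sigma=\Big\{x\in\prod_{i=1}^m X_i : x_i=*\text{ for all } i\notin\sigma\Big\}.
$$
Our purpose is to give an elementary proof of the following theorem of Aguilar-Guzm\'an, Gonz\'alez and Oprea. Here $\bigtriangleup$ denotes symmetric difference.

\begin{theorem}[{\cite[Theorem~1.7]{AGO}}]\label{thm:proj}
For any family $\und P=\{(P^{n_i},*)\}_{i=1}^m$ of real projective spaces,
$$
\TC(\und P^K)\le\max_{\sigma_1,\sigma_2\in K}\Big\{\sum_{i\in\sigma_1\bigtriangleup\sigma_2}n_i+\sum_{i\in\sigma_1\cap\sigma_2}\TC(P^{n_i})\Big\}.
$$
\end{theorem}

The only earlier proof we know of is the original one. It passes from $\TC(P^n)$ to Euclidean immersions and then to strong axial maps \cite{FTY,AGJ,San}, adjusts these maps on the diagonal, and treats $n=1,3,7$ separately. It then builds a geodesic motion planner on non-open sets, and applies \cite{GC} to return to open ones. None of these steps is needed. In fact, the estimate has nothing to do with projective spaces:

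\begin{theorem}\label{thm:general}
Let $X_1,\ldots,X_m$ be compact connected based polyhedra, and put $d_i=\min\{\dim X_i,\TC(X_i)\}$. Then
$$
\TC(\und X^K)\le\max_{\sigma_1,\sigma_2\in K}\Big\{\sum_{i\in\sigma_1\bigtriangleup\sigma_2}d_i+\sum_{i\in\sigma_1\cap\sigma_2}\TC(X_i)\Big\}.
$$
\end{theorem}

Theorem~\ref{thm:proj} is the case $X_i=P^{n_i}$, where $d_i\le n_i$. The whole proof of Theorem~\ref{thm:general} is in Section~\ref{sec:TC}. We start from any optimal motion planner on $X_i$, and keep track of the number of its domains that contain each point. This number can be reduced on $X_i\vee X_i$ simply because that space has dimension $\dim X_i$. The excesses of these numbers over $1$ then add when the factors are assembled.

Several ingredients are borrowed. Timing the coordinates by their distance to the base point, so that a path stays in the polyhedral product, is the device of \cite{GGY,AGO}. Lemma~\ref{lem:sum} is a pointwise form of the classical partition-of-unity trick found in \cite[Lemma~5.9]{MS} and in proofs of the product inequality \cite{Far}. Lemma~\ref{lem:shrink} is the easy half of Lebesgue's covering theorem. The closest related results are those of Aguilar-Guzm\'an and Gonz\'alez \cite{AG} on polyhedral products of topological groups, which also use planners whose extra domains avoid a distinguished subspace, and those of Dranishnikov and Sadykov \cite{DS} on wedges under a dimension hypothesis.

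\smallskip
The rest of the paper is not needed for Theorems~\ref{thm:proj} and~\ref{thm:general}. It is remarked in \cite{AGO} that the axial map argument does not appear to give useful information on the higher invariants $\TC_r$. The present argument does. For $n_i=\dim X_i$ and integers $t_1,\ldots,t_m$, set
$$
\N_r(t_i)=\max_{\sigma_1,\ldots,\sigma_r\in K}\Big\{\sum_{j=1}^r\,\sum_{i\in\sigma_j\setminus\sigma}n_i+\sum_{i\in\sigma}t_i\Big\},
\quad\text{where }\sigma=\sigma_1\cap\cdots\cap\sigma_r.
$$

\begin{theorem}\label{thm:higher}
Let $r\ge2$. If each $X_i$ is a compact connected based polyhedron with $\TC_r(X_i)>(r-2)\dim X_i$, then $\TC_r(\und X^K)\le\N_r(\TC_r(X_i))$.
\end{theorem}

\begin{corollary}\label{cor:proj}
For $r\ge2$ and all $n_i\ge1$,
$$\N_r(\zcl_r(P^{n_i}))\le\TC_r(\und P^K)\le\N_r(\TC_r(P^{n_i})).$$
\end{corollary}

This contains \cite[Proposition~1.8 and Theorem~1.9]{AGO}, as well as the formula of \cite{GGY} for right-angled Artin (RAA) groups. In Section~\ref{sec:further} we also obtain short proofs of the results of \cite{AGO} on $\TC$-generating functions of arbitrary degree and on LS-logarithmic families.

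\section{Background}\label{sec:background}
Write $I=[0,1]$. A \emph{rule} on a subset $U\subseteq Y\times Y$ is a continuous map $s\colon U\to Y^I$ such that $s(x,y)$ is a path from $x$ to $y$. The topological complexity $\TC(Y)$ is the least $t$ for which $Y\times Y$ is covered by $t+1$ open sets having rules. It is zero exactly when $Y$ is contractible \cite{Far}.

More generally, a rule on $U\subseteq Y^r$ consists of $r-1$ \emph{legs}, the $j$-th of which is a path from $y_j$ to $y_{j+1}$ depending continuously on $y\in U$. The invariant $\TC_r(Y)$ is defined from these rules in the same way \cite{Rud}. Rules restrict to subsets, and a disjoint union of open sets with rules has a rule.

A \emph{zero-divisor} is a class in $H^*(Y^r;\mathbb Z_2)$ that vanishes on the diagonal, and $\zcl_r(Y)$ is the greatest length of a nonzero product of zero-divisors. In Sections~\ref{sec:higher} and~\ref{sec:further} we use the standard inequalities $\zcl_r(Y)\le\TC_r(Y)\le\cat(Y^r)\le r\dim Y$, the last one for polyhedra \cite{BGRT}.

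The base point of a polyhedron is taken to be a vertex. Covers are indexed families. The \emph{order} of a finite cover $\U$ at a point $b$ is
$$\ord_\U(b)=\#\{U\in\U: b\in U\}-1.$$
A \emph{shrinking} of an open cover $\{U_k\}$ is an open cover $\{U'_k\}$ with $U'_k\subseteq U_k$. Passing to a shrinking does not raise the order at any point.

\section{TC of Polyhedral Products}\label{sec:TC}

\subsection{Open Covers}
A \emph{cozero set} is the set where some continuous function to $[0,\infty)$ is positive. In a metrizable space, every open set is of this kind.

\begin{lemma}\label{lem:sum}
Let $\U_1,\ldots,\U_m$ be finite covers of a space $B$ by cozero sets, and suppose that $\sum_i\ord_{\U_i}(b)\le N$ for all $b\in B$. Then $B$ has an open cover $W_0,\ldots,W_N$ in which each $W_k$ is a disjoint union of open pieces, and each piece lies in some $U_1\cap\cdots\cap U_m$ with $U_i\in\U_i$.
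\end{lemma}

\begin{proof}
Let $\U$ be the disjoint union of the families $\U_i$. For $U\in\U$, choose a continuous $f_U\ge0$ that is positive exactly on $U$. For each $S\subseteq\U$ containing a member of every $\U_i$, consider the open set
$$
W_S=\Big\{b\in\bigcap_{U\in S}U : f_U(b)>f_V(b)\text{ for all } U\in S,\ V\in\U\setminus S\Big\}.
$$
If $S\ne S'$ have the same size, then $W_S\cap W_{S'}=\varnothing$, as one sees by comparing $f_U$ and $f_V$ for $U\in S\setminus S'$ and $V\in S'\setminus S$. Put $W_k=\bigcup_{|S|=m+k}W_S$. Given $b$, let $S$ consist of all members of $\U$ containing $b$. Then $b\in W_S$ and $m\le|S|\le m+N$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $A$ be a closed subspace of $B$ that is a compact polyhedron. Every finite open cover $\{U_k\}$ of $B$ has a shrinking of order at most $\dim A$ on $A$.
\end{lemma}

\begin{proof}
Triangulate $A$ so finely that the open star of each vertex lies in some $U_k$, and assign one such $k$ to each vertex. Let $V_k$ be the union of the open stars of the vertices assigned $k$. A point of $A$ lies in at least one and at most $\dim A+1$ open stars. So the open sets $U_k\setminus(A\setminus V_k)$ form the required shrinking.
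\end{proof}

\subsection{Synchronized Rules}
Let $Y$ be a compact connected based polyhedron, and put $o=(*,*)\in Y\times Y$.

\begin{definition}
A rule $s$ is \emph{synchronized} if each of its paths $s(*,y)$ is constant on $[0,\frac12]$, and each of its paths $s(x,*)$ is constant on $[\frac12,1]$.
\end{definition}

There are two immediate sources of such rules.
\begin{itemize}
\item[(a)] Suppose $C\subseteq Y$ contracts to $*$ by a homotopy fixing $*$; for example, $C$ may be the open star of $*$. Then $C\times C$ has a synchronized rule: follow the contraction from $x$ to $*$ during $[0,\frac12]$, and follow it backwards from $*$ to $y$ during $[\frac12,1]$.
\item[(b)] A rule $s$ on a set not containing $o$ can be synchronized. Let $\rho$ be the distance to $*$ in some metric on $Y$. Precompose $s(x,y)$ with the map $I\to I$ that is affine on each half of $I$ and sends
$$0\mapsto0,\qquad \tfrac12\mapsto\frac{\rho(x)}{\rho(x)+\rho(y)},\qquad 1\mapsto1.$$
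The middle value is continuous away from $o$. It is $0$ if $x=*$, and $1$ if $y=*$.
\end{itemize}

\begin{proposition}\label{prop:factor}
There is a finite cover of $Y\times Y$ by open sets with synchronized rules, whose order is at most $\TC(Y)$ everywhere, at most $\dim Y$ on $Y\vee Y=(Y\times *)\cup(*\times Y)$, and zero at $o$.
\end{proposition}

\begin{proof}
Put $t=\TC(Y)$. If $t=0$, then $Y$ contracts to its vertex $*$ keeping $*$ fixed, and (a) applies with $C=Y$. So assume $t\ge1$, and cover $Y\times Y$ by open sets $U_0,\ldots,U_t$ having rules, with $o\in U_0$. Let $C$ be the open star of $*$, and choose an open neighborhood $D\subseteq C\times C$ of $o$ with $\overline D\subseteq U_0$. The open sets
$$
D,\qquad U_0\setminus\{o\},\qquad U_1\setminus\overline D,\quad\ldots,\quad U_t\setminus\overline D
$$
cover $Y\times Y$. The first has a synchronized rule by (a), and the others by (b). The order of this cover is $0$ at $o$, is $1\le t$ on $D\setminus\{o\}$, and is at most $t$ outside $D$. Now apply Lemma~\ref{lem:shrink} with $A=Y\vee Y$.
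\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{subsec:proof}
Write $X=\und X^K$, and let $N$ be the maximum in the statement. For each $i$, take the cover of $X_i\times X_i$ given by Proposition~\ref{prop:factor}. Pull it back along $(x,y)\mapsto(x_i,y_i)$ to a cover $\U_i$ of $X\times X$.

Suppose $x\in X^{\sigma_1}$ and $y\in X^{\sigma_2}$, with $\sigma_1,\sigma_2\in K$. The pair $(x_i,y_i)$ lies in $X_i\vee X_i$ if $i\in\sigma_1\bigtriangleup\sigma_2$, and equals $o$ if $i\notin\sigma_1\cup\sigma_2$. Hence
$$
\sum_{i=1}^m\ord_{\U_i}(x,y)\le\sum_{i\in\sigma_1\bigtriangleup\sigma_2}d_i+\sum_{i\in\sigma_1\cap\sigma_2}\TC(X_i)\le N.
$$

On an intersection $U_1\cap\cdots\cap U_m$ with $U_i\in\U_i$, run the $m$ synchronized rules simultaneously. This gives a path from $x$ to $y$ in $\prod_iX_i$, continuous in $(x,y)$. The coordinates outside $\sigma_1$ stay at $*$ during $[0,\frac12]$, and those outside $\sigma_2$ stay at $*$ during $[\frac12,1]$. So the path lies in $X^{\sigma_1}\cup X^{\sigma_2}\subseteq X$, and we have a rule for $X$ on the intersection. By Lemma~\ref{lem:sum}, $X\times X$ is covered by $N+1$ open sets with rules. \qed

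\section{Higher Topological Complexity}\label{sec:higher}
Call the $j$-th leg of a rule on $U\subseteq Y^r$ \emph{synchronized} if it is constant on $[0,\frac12]$ whenever $y_j=*$, and constant on $[\frac12,1]$ whenever $y_{j+1}=*$. Constructions (a) and (b) apply unchanged to a single leg, with $(y_j,y_{j+1})$ in place of $(x,y)$. For $J\subseteq[r]$, let $Y^J\subseteq Y^r$ be the subspace where $y_j=*$ for all $j\notin J$.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Fix a factor $Y=X_i$. Put $n=\dim Y$ and $t=\TC_r(Y)$, and let $C$ be the open star of $*$. Start with a cover of $Y^r$ by $t+1$ open sets with rules. We synchronize the legs one at a time, without increasing the number of sets.

To treat the $j$-th leg, let $A=\{y:y_j=y_{j+1}=*\}$, a polyhedron of dimension $(r-2)n\le t-1$. By Lemma~\ref{lem:shrink}, we may assume that our cover $\{U_k\}$ has order at most $t-1$ on $A$. Take a shrinking $\{V_k\}$ with $\overline{V_k}\subseteq U_k$. Each $a\in A$ has a neighborhood missing every $V_k$ with $a\notin U_k$. So $\{V_k\}$ has order at most $t-1$ on an open neighborhood $D$ of $A$, which we may take inside $\{y:y_j,y_{j+1}\in C\}$.

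The orders of the covers $\{V_k\}$ and $\{D,Y^r\setminus A\}$ therefore sum to at most $t$ everywhere. Lemma~\ref{lem:sum} gives a new cover by $t+1$ open sets. Each of their pieces lies in some $V_k$, and either lies in $D$ or misses $A$. On each piece, restrict the rule of $V_k$ and change only its $j$-th leg, by (a) in the first case and by (b) in the second.

After $r-1$ steps, all legs are synchronized. Applying Lemma~\ref{lem:shrink} once for each proper subset $J\subset[r]$, we also make the order at most $|J|n$ on $Y^J$.

Now pull these covers back to $X^r$, where $X=\und X^K$. Take a point of $X^{\sigma_1}\times\cdots\times X^{\sigma_r}$, and put $J_i=\{j:i\in\sigma_j\}$. At this point the $i$-th cover has order at most $|J_i|n_i$ if $J_i\ne[r]$, and at most $\TC_r(X_i)$ otherwise. The orders thus sum to at most $\N_r(\TC_r(X_i))$. As in Subsection~\ref{subsec:proof}, the $j$-th leg of a product of synchronized rules stays in $X^{\sigma_j}\cup X^{\sigma_{j+1}}$. Lemma~\ref{lem:sum} completes the proof.
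\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
Let $u_1,\ldots,u_r$ be the standard generators of $H^*((P^n)^r;\mathbb Z_2)$. For $J\subset[r]$ and $k\notin J$, the class
\begin{equation}\label{eq:class}
\prod_{j\in J}(u_j+u_k)^n
\end{equation}
is a product of $|J|n$ zero-divisors. It restricts to $\prod_{j\in J}u_j^n\ne0$ on $(P^n)^J$. In particular $\TC_r(P^n)\ge(r-1)n>(r-2)n$, so Theorem~\ref{thm:higher} gives the upper bound.

For the lower bound, fix $\sigma_1,\ldots,\sigma_r\in K$ and define $J_i$ as above. For each $i$, choose a class on $(P^{n_i})^r$ as follows. If $J_i\ne[r]$, take (\ref{eq:class}) with $J=J_i$. Otherwise take a nonzero product of $\zcl_r(P^{n_i})$ zero-divisors. Pull these classes back to $(\und P^K)^r$ and multiply them. By the K\"unneth theorem, the resulting product of zero-divisors is nonzero on the subspace $\prod_jP^{\sigma_j}\cong\prod_i(P^{n_i})^{J_i}$. Its length is the sum appearing in $\N_r(\zcl_r(P^{n_i}))$.
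\end{proof}

For $n$ even and $r>n$, one has $\zcl_r(P^n)=\TC_r(P^n)=rn$ (cf.~\cite{CGGGL}), because
$$
\prod_{j=2}^{n+1}(u_1+u_j)^{n+1}\prod_{j=n+2}^r(u_1+u_j)^n=(n+1)^n\,u_1^n\cdots u_r^n\ne0.
$$
So if all $n_i$ are even and $r>\max n_i$, Corollary~\ref{cor:proj} gives $\TC_r(\und P^K)=r\dim\und P^K$. This equals $r\,\cat(\und P^K)$ by Proposition~\ref{prop:cat} below, and we recover \cite[Theorem~1.9]{AGO}.

\section{RAA Groups and LS Category}\label{sec:further}

\subsection{The $\TC$-Generating Function}
The RAA group of a graph $\Gamma$ is classified by $(S^1)^K$, where $K$ is the complex of cliques of $\Gamma$. Write $\TC_r(\Gamma)$ for $\TC_r((S^1)^K)$. Since $P^1=S^1$ and $\zcl_r(S^1)=\TC_r(S^1)=r-1$ \cite{Rud}, Corollary~\ref{cor:proj} yields the formula of \cite{GGY}:
\begin{equation}\label{eq:RAA}
\TC_r(\Gamma)=\max_{\sigma_1,\ldots,\sigma_r\in K}\big\{|\sigma_1|+\cdots+|\sigma_r|-|\sigma_1\cap\cdots\cap\sigma_r|\big\}.
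\end{equation}
Let $P_\Gamma(x)=(1-x)^2\sum_{k\ge1}\TC_{k+1}(\Gamma)\,x^k$ be the numerator of the $\TC$-generating function of \cite{FO}.

\begin{proposition}[{\cite[Theorem~1.3]{AGO}}]
For each $n\ge1$ there is a graph $\Gamma$ for which $P_\Gamma(x)$ is a polynomial of degree $n$.
\end{proposition}

\begin{proof}
A single vertex has $P_\Gamma(x)=x$. For $n\ge2$, take the graph $\mathcal O_n$ of \cite{AGO}. It consists of a clique $V=\{v_1,\ldots,v_n\}$ and further vertices $w_1,\ldots,w_n$, with $w_i$ joined to every $v_j$ for $j\ne i$. Its maximal cliques are $V$ and the sets $C_i=(V\setminus\{v_i\})\cup\{w_i\}$, all of size $n$.

Enlarging a clique does not decrease the expression in (\ref{eq:RAA}), so only maximal cliques matter. Each of them omits at most one $v_i$. Hence any $r\ge2$ of them share at least $\max\{n-r,0\}$ vertices, with equality if we use as many distinct $C_i$ as possible. Therefore $\TC_r(\mathcal O_n)=rn-\max\{n-r,0\}$.

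Put $a_0=0$ and $a_k=\TC_{k+1}(\mathcal O_n)$ for $k\ge1$. Then $a_k=(k+1)n$ for $k\ge n-1$, whereas $a_{n-2}<(n-1)n$. So the coefficient $a_k-2a_{k-1}+a_{k-2}$ of $x^k$ vanishes for $k>n$, but not for $k=n$.
\end{proof}

The result on doubles of graphs, \cite[Theorem~1.4]{AGO}, is already a direct substitution of two disjoint cliques into (\ref{eq:RAA}), and we have nothing to add to its proof.

\subsection{LS Category of Polyhedral Products}
Lemma~\ref{lem:sum} also gives \cite[Theorems~1.5 and~1.6]{AGO}, the first of which extends a result of F\'elix and Tanr\'e \cite{FT}. Here the $X_i$ are path-connected normal Hausdorff spaces with nondegenerate base points.

\begin{proposition}\label{prop:cat}
Put $X=\und X^K$, $c_\sigma=\sum_{i\in\sigma}\cat(X_i)$ and $c=\max_{\sigma\in K}c_\sigma$. Then $\cat(X^r)\le rc$ for all $r\ge1$. If $\cat(X^\sigma)=c_\sigma$ for all $\sigma\in K$, then $\cat(X)=c$. If $\TC_r(X^\sigma)=rc_\sigma$ for all $\sigma\in K$, then $\TC_r(X)=rc$.
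\end{proposition}

\begin{proof}
For the inequality we may assume $c<\infty$. By \cite[Lemma~1.25]{CLOT}, $X_i$ is covered by $\cat(X_i)+1$ open sets, each contracting to $*$ in $X_i$ by a homotopy that fixes $*$. Remove $*$ from all but one of them, and use normality to shrink them to cozero sets.

Pull these covers back along the $rm$ coordinate projections of $X^r$. Each cover has order zero at $*$, so the orders sum to at most $rc$. A product of the contractions fixes every coordinate that equals $*$, so it stays in $X^r$. Lemma~\ref{lem:sum} now gives $\cat(X^r)\le rc$, and hence $\TC_r(X)\le rc$ for $r\ge2$. The opposite inequalities hold under the stated hypotheses because each $X^\sigma$ is a retract of $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGJ} J.~Adem, S.~Gitler and I.~M.~James, \emph{On axial maps of a certain type}, Bol. Soc. Mat. Mexicana (2) \textbf{17} (1972), 59--62.

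\bibitem{AG} J.~Aguilar-Guzm\'an and J.~Gonz\'alez, \emph{Motion planning in polyhedral products of groups and a Fadell-Husseini approach to topological complexity}, arXiv:2109.11106.

\bibitem{AGO} J.~Aguilar-Guzm\'an, J.~Gonz\'alez and J.~Oprea, \emph{Right-angled Artin groups, polyhedral products and the TC-generating function}, arXiv:2011.04742. Statement numbers refer to the version of November 2020.

\bibitem{BGRT} I.~Basabe, J.~Gonz\'alez, Yu.~B.~Rudyak and D.~Tamaki, \emph{Higher topological complexity and its symmetrization}, Algebr. Geom. Topol. \textbf{14} (2014), 2103--2124.

\bibitem{CGGGL} N.~Cadavid-Aguilar, J.~Gonz\'alez, D.~Guti\'errez, A.~Guzm\'an-S\'aenz and A.~Lara, \emph{Sequential motion planning algorithms in real projective spaces: an approach to their immersion dimension}, Forum Math. \textbf{30} (2018), 397--417.

\bibitem{CLOT} O.~Cornea, G.~Lupton, J.~Oprea and D.~Tanr\'e, \emph{Lusternik-Schnirelmann Category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

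\bibitem{DS} A.~Dranishnikov and R.~Sadykov, \emph{The topological complexity of the free product}, arXiv:1710.04711.

\bibitem{Far} M.~Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem{FO} M.~Farber and J.~Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. \textbf{258} (2019), 142--160.

\bibitem{FTY} M.~Farber, S.~Tabachnikov and S.~Yuzvinsky, \emph{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. (2003), no.~34, 1853--1870.

\bibitem{FT} Y.~F\'elix and D.~Tanr\'e, \emph{Rational homotopy of the polyhedral product functor}, Proc. Amer. Math. Soc. \textbf{137} (2009), 891--898.

\bibitem{GC} J.~M.~Garc\'ia-Calcines, \emph{A note on covers defining relative and sectional categories}, Topology Appl. \textbf{265} (2019), 106810.

\bibitem{GGY} J.~Gonz\'alez, B.~Guti\'errez and S.~Yuzvinsky, \emph{The higher topological complexity of subcomplexes of products of spheres---and related polyhedral product spaces}, arXiv:1501.07474.

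\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic Classes}, Ann. of Math. Stud. 76, Princeton Univ. Press, 1974.

\bibitem{Rud} Yu.~B.~Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010), 916--920.

\bibitem{San} B.~J.~Sanderson, \emph{A non-immersion theorem for real projective spaces}, Topology \textbf{2} (1963), 209--211.

\end{thebibliography}

\end{document}
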